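\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\mathbf e}
\newcommand{\bc}{\mathbf c}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}

\title{Delocalised states and localisation length in a 1D diagonally disordered system with long range interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A diagonally disordered chain of $N$ sites is considered, with a non-random interaction of large radius $R$ and arbitrary exponentially decaying profile. It is proved that, above the band of site energies and away from isolated exceptional energies, all eigenvectors are extended when $R\ll N\ll R^2/\ln N$. In longer chains they are localised on the scale $R^2$, and for one propagating channel the constant is found exactly. Inside the band eigenvectors cover a vanishing fraction of the chain. The mobility edge observed numerically by Kozlov is therefore sharp for $N=R^\alpha$, $1<\alpha<2$, and absent for $\alpha>2$.
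\end{abstract}

\section{Introduction and main result}

Disorder is expected to localise every state of a one-dimensional chain. When the interaction has a large radius $R$, however, the localisation length may exceed the length of the sample in one part of the spectrum and not in another.

Kozlov \cite{K1} diagonalised a chain with exponential interaction. He found extended states between the upper edge $\Delta$ of the site energies and the top $E_m$ of the spectrum, and interpreted $\Delta$ as a mobility edge of the infinite chain. In a later version \cite{K2} he estimated heuristically, from level spacings, a size $N_0\propto R^2$ (in the normalisation used below) up to which such states should survive, and left their fate in longer chains open. The mean-field limit is analysed rigorously in \cite{ASW}.

For infinite chains with long range hopping, pure point spectrum at any disorder was proved by Jak\v si\'c and Molchanov \cite{JM}, and recently by Jiang and Shi \cite{JS} for all power laws with exponent above $3/2$. See \cite{LSZ} for Bernoulli disorder. These theorems do not give the localisation length or the size at which it takes effect. Lyapunov exponents at weak disorder are known rigorously for nearest-neighbour chains and strips \cite{PF,SB}, and formally for general hopping with one channel \cite{Se}. The critical regime of the nearest-neighbour chain is described in \cite{KVV,RV}. A threshold $N\approx R^2$ has been established for band matrices with \emph{random} hopping \cite{YY,Dr}.

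Here we find the threshold for non-random hopping of general profile and diagonal disorder of fixed strength. In general this problem has no finite transfer matrix. This section states the results and the next one proves them.

The Hamiltonian is
\begin{equation}\label{H}
H_{xy}=\varepsilon_x\delta_{xy}+w(x-y),\qquad w(r)=R^{-1}f(r/R),\qquad x,y=1,\dots,N .
\end{equation}
The profile $f$ is real and even, and $e^{\mu_0|t|}f(t)$ has bounded variation for some $\mu_0>0$. We put $F(\kappa)=\int f(t)e^{i\kappa t}dt$ and assume $\max F>0$. The $\varepsilon_x$ are independent with a bounded density $\rho$, supported in $[0,\Delta]$ unless stated otherwise. The model of \cite{K1} is
\begin{equation}\label{Koz}
f(t)=\tfrac v2e^{-|t|}\quad(v>0),\qquad \rho=1/\Delta\ \text{ on }[0,\Delta].
\end{equation}
Eigenvectors $\Psi$ are real and normalised, $E$ is the eigenvalue, and $m$ is a site where $|\Psi_x|$ is largest. As in \cite{K1}, the number of covered sites is $n(\Psi)=1/\Psi_m^2$.

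For $E>\Delta$ let $\Gamma(E)$ and $\sigma^2(E)$ be the mean and variance of $1/(E-\varepsilon_x)$. The equation
\begin{equation}\label{chan}
\Gamma(E)F(\kappa)=1
\end{equation}
has real roots for $\Delta<E<E_m$, where $\Gamma(E_m)\max F=1$. If the roots are simple, we write them as $\pm\kappa_1,\dots,\pm\kappa_p$ with $F'(\kappa_j)>0$, and call $p$ the number of channels. Such an energy is \emph{regular} if also $\kappa_i+\kappa_j+\kappa_k+\kappa_l\ne0$ for all choices of indices, repetitions allowed.

A compact part of $(\Delta,E_m)$ contains only finitely many non-regular energies. Indeed, $F$ is analytic and vanishes at infinity, so multiple roots occur at finitely many energies there. Between these, every $\kappa_j(E)$ is strictly increasing. For exponential and Gaussian profiles the whole window is regular, with $p=1$. A rectangular profile can have many channels. Define
\begin{equation}\label{gam}
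\gamma(E)=\frac{\sigma^2(E)}{2R^2\,\Gamma(E)^4\max_jF'(\kappa_j)^2},
\end{equation}
\[
\delta=\Big(\frac{\ln N}R\Big)^{1/4},\qquad
\cE(L)=\delta+\frac{\delta L}{R^2}+\frac{\sqrt{L\ln N}}R,\qquad
[\Psi]_x^2=\frac1R\sum_{|y-x|\le DR}\Psi_y^2 .
\]

\begin{theorem}
Let $I$ be a compact interval of regular energies. There are $c,C,D>0$, depending only on $f,\rho,I$, such that for $R\ge C$ and $CR\le N\le e^{cR}$ the following holds with probability at least $1-N^{-5}$. For every eigenvector with $E\in I$ and every site $x$, with $L=|x-m|$,
\begin{equation}\label{main}
-C-C\cE(L)-C(p-1)\frac L{R^2}\le \ln\frac{[\Psi]_x}{|\Psi_m|}+\gamma(E)L\le C+C\cE(L).
\end{equation}
Consequently
\begin{equation}\label{count}
c\min\big(N,\,R^2/\ln N\big)\le n(\Psi)\le C\min\big(N,\,R^2\ln N\big).
\end{equation}
\end{theorem}

Thus for $\ln N\ll R$ the localisation length is of order $R^2$ and asymptotically at most $1/\gamma$. For $p=1$ it is asymptotically equal to $1/\gamma$.

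\begin{theorem}
Let $\rho$ be a bounded density with arbitrary support, and let $\rho\ge\rho_0>0$ on a compact interval $J$ of positive length. For $N\ge R\ge C$, with probability at least $1-N^{-5}$, every eigenvector with $E\in J$ satisfies $n(\Psi)\le CN\ln N\ln R/R$.
\end{theorem}

For uniform $\rho$ and $N=R^\alpha$, $1<\alpha<2$, the ratio $n(\Psi)/N$ therefore tends to zero on $[0,\Delta]$ and stays bounded below on every such $I$. For $\alpha>2$ it tends to zero in both regions. For the exponential profile we obtain more.

\begin{theorem}
Consider the model \eqref{Koz}, where $\Gamma=\Delta^{-1}\ln\frac E{E-\Delta}$ and $E_m=\Delta/(1-e^{-\Delta/v})$.

{\rm(a)} On $(\Delta,E_m)$ we have $p=1$ and
\begin{equation}\label{gK}
\gamma(E)=\frac{v^2}{8R^2(v\Gamma-1)}\Big(\frac1{E(E-\Delta)}-\Gamma^2\Big).
\end{equation}
If $N/R\to\infty$ and $N\ln N/R^2\to0$, then in probability, uniformly over the eigenvectors with $E$ in a compact part of $(\Delta,E_m)$,
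\[
\frac{n(\Psi)}N=\frac{E-\Delta}{2E}+o(1).
\]

{\rm(b)} Let $J\subset(0,\Delta)$ be a compact interval and $\gamma_0(E)=R^{-1}\re\sqrt{1-v\Gamma(E+i0)}>0$. For $N\ge R\ge C$, with probability at least $1-N^{-5}$, every eigenvector with $E\in J$ satisfies $n(\Psi)\le C\ln^2N\ln R$ and, for $1\le x<N$ and $L=|x-m|$,
\begin{equation}\label{band}
\ln\frac{|\Psi_x|+|\Psi_{x+1}|}{|\Psi_m|}=-\gamma_0L+O\Big(\ln N+\sqrt{\frac{L\ln N}R}+\frac L{R^2}\Big).
\end{equation}
\end{theorem}

\section{Quantitative treatment}

Put $a_x=1/(E-\varepsilon_x)$ and $\varphi_x=\sum_yw(x-y)\Psi_y$. The eigenvalue equation reads $\Psi_x=a_x\varphi_x$. Above the band, $\xi_x=a_x-\Gamma$ is bounded and centred, with variance $\sigma^2$.

We first solve the problem with $\xi=0$ by the classical Wiener--Hopf method. We then switch the disorder on one site at a time. Each step has rank one, and this gives an exact recursion which replaces the transfer matrix. The recursion is analysed by averaging over phases, in the spirit of \cite{PF,SB}.

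Constants $c,C$ and the symbols $O,\asymp$ are uniform in $R$, $N$ and the energy, and $R$ is large. In Sections 2.1--2.3 the energy $E\in I$ is fixed, sequences live on the half-line $x\ge1$, and $W$ is the matrix $w(x-y)$ on that half-line. The constant $\mu\in(0,1/8)$ is chosen so small that the finitely many exponentially decaying kernels constructed below decay at rate at least $4\mu/R$.

\subsection{The averaged chain}

Let $\hat w(\theta)=\sum_rw(r)e^{ir\theta}$ and $s=1-\Gamma\hat w$. For $|\im\kappa|\le c$ and $|\re\kappa|\le\pi R$, the Riemann sum estimate and summation by parts give
\begin{equation}\label{sym}
\hat w(\kappa/R)=F(\kappa)+O\big((1+|\kappa|)/R\big),\qquad \hat w(\kappa/R)=O\big(1/(1+|\kappa|)\big).
\end{equation}
By Rouch\'e's theorem, if the strip is narrow enough, the only zeros of $s$ in it are simple zeros $\pm k_j$ with $Rk_j=\kappa_j+O(1/R)$. They are real by conjugation symmetry. Put
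\[
b_j=\frac{2R}{\Gamma^2\hat w'(k_j)}=\frac2{\Gamma^2F'(\kappa_j)}+O(1/R),\qquad
\be_x=\big(\sqrt{b_j}\,e^{ik_jx}\big)_{j=1}^p .
\]
A real sequence has \emph{amplitude} $A\in\mathbb C^p$ if it equals $\im(\be_x^TA)+o(1)$ as $x\to\infty$.

\begin{lemma}
There are a real kernel $S$, real sequences $\varphi^\bc$ depending linearly on $\bc\in\mathbb R^p$, and a complex $p\times p$ matrix $A_0$ with the following properties.

{\rm(a)} Among sequences of growth $O(e^{2\mu x/R})$, the solutions of $(1-\Gamma W)\varphi=g$ are exactly $\varphi^\bc+Sg$.

{\rm(b)} $\varphi^\bc(x)=\im(\be_x^TA_0\bc)+O(|\bc|e^{-4\mu x/R})$ and $|A_0\bc|\asymp|\bc|$. For the exponential profile the remainder is zero.

{\rm(c)} For some vectors $\beta(y)=O(1)$,
\[
S(x,y)=R^{-1}1_{y<x}\im\big(\be_x^T\beta(y)\big)+O\big(\delta_{xy}+R^{-1}e^{-4\mu|x-y|/R}\big).
\]

{\rm(d)} For $K=SW$, the column $K(\cdot,y)$ has amplitude $R^{-1}(\bar\be_y+O(e^{-\mu y/R}))$. Moreover $K(y,y)=R^{-1}(K_0+O(e^{-\mu y/R}))$, with $K_0=O(1)$ real and independent of $y$.
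\end{lemma}

\begin{proof}
Call a kernel \emph{short} if it is $O(\delta_{xy}+R^{-1}e^{-c|x-y|/R})$. Products of short kernels are short. Write $z=e^{i\theta}$ and $\lambda=e^{-1/R}$, and let $T(u)$ be the half-line matrix $u(x-y)$ with symbol $\sum_ru(r)z^r$. Set
\[
q(\theta)=s(\theta)\prod_j\frac{\cos\theta-\cosh(1/R)}{\cos\theta-\cos k_j}.
\]
By \eqref{sym}, $q$ is analytic in a strip $|\im\theta|\le c/R$, bounded there above and away from zero, and positive on the real axis. Also $\ln q=-\Gamma\hat w+O((1+R|\theta|)^{-2})$. Shifting the contour shows that the Fourier coefficients of $\ln q$ are $O(R^{-1}e^{-c|r|/R})$.

Exponentiating the parts with $r\ge0$ and $r<0$ gives $q=q_+q_-$. The kernels of $q_\pm^{\pm1}$ are short, because with weight $e^{c|r|/2R}$ the exponents have $\ell^1$ norm $O(1)$ and $\ell^\infty$ norm $O(1/R)$. With $P(z)=\prod_j(1-e^{ik_j}z)(1-e^{-ik_j}z)$ we obtain
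\[
s=q_-\,\fb^{-p}s_+,\qquad \fb=\frac{z-\lambda}{1-\lambda z},\qquad s_+=\frac{(-\lambda)^pq_+P}{(1-\lambda z)^{2p}} .
\]
The kernels of $q_-$ and $\fb^{-1}$ are short and supported on $r\le0$. Those of $s_+$ and $\fb$ are short and supported on $r\ge0$. Hence $T(s)=T(q_-)T(\fb^{-p})T(s_+)$ and $T(\fb^{-p})T(\fb^p)=1$.

Identify a sequence with $\sum_x\varphi(x)z^{x-1}$. A sequence is annihilated by $T(\fb^{-p})$ exactly when its product with $\fb^{-p}$ contains only negative powers on a circle $\lambda<|z|<e^{-2\mu/R}$. Such sequences are $Q(z)/(1-\lambda z)^p$ with $\deg Q<p$. This proves (a), with
\[
S=T(\fb^p/s_+)\,T(1/q_-),\qquad
\varphi^\bc\leftrightarrow\frac{Q(z)(1-\lambda z)^p}{q_+(z)P(z)},\qquad
Q=R^{1-p}\sum_{l<p}\bc_l\big(R(1-z)\big)^l .
\]

The zeros of $P$ are at distances of order $1/R$ from each other and from $1/\lambda$. By partial fractions, $Q(1-\lambda z)^p/P$ is an exact sum of sinusoids, the $j$-th of size $\asymp R^{p-1}|Q(e^{-ik_j})|$. Convolution with the short kernel $1/q_+$ multiplies these by factors of order one and adds an exponentially decaying remainder. The nodes $R(1-e^{-ik_j})=i\kappa_j+O(1/R)$ are distinct, so (b) follows from the Vandermonde determinant. For the exponential profile $q=1$.

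In the same way, the kernel $u$ of $\fb^p/s_+$ is a short kernel plus $1_{r>0}$ times a sum of sinusoids of size $O(1/R)$. Inserting this in $S(x,y)=\sum_{t\ge1}u(x-t)q_-^{-1}(t-y)$ gives (c).

Finally, $K(x,y)=\sum_{t\ge1}u(x-t)(q_-^{-1}*w)(t-y)$. Extending the sum to all integers $t$ changes it, and its amplitude, by $O(R^{-1}e^{-\mu y/R})$. The extended sum is the Laurent coefficient of $\hat w/s$ of index $r=x-y$, taken just inside the unit circle. It is $O(1/R)$ at $r=0$. As $r\to+\infty$, the residues at $\theta=\pm k_j$ give $R^{-1}\sum_jb_j\sin k_jr$. This proves (d).
\end{proof}

\subsection{Switching on the disorder}

Put $\eta=\delta^2$ and $\eta_x=\eta+e^{-\mu x/R}$. Let $\xi^n=\xi1_{[1,n]}$ and $a^n=\Gamma+\xi^n$, regarded as diagonal matrices. Let $\cG_n$ be the event that $|\sum_{x\in Q}\xi_x|\le C_0\eta R$ for all intervals $Q\subset[1,n]$ of at most $R$ sites. By Hoeffding's inequality we can fix $C_0$ so that $\cG_N$ fails with probability at most $N^{-10}$, also when a given site is omitted from the sums. We then take $c$ in Theorem 1 so small that $\delta$ is small.

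All estimates of this subsection are deterministic and remain true with $2C_0$ in place of $C_0$. Since $\eta R\ge\sqrt R$, they apply even when $\cG_n$ is known only with one site omitted.

For any interval $Q\subset[1,n]$ put $B_Q=W\xi1_QW$. On $\cG_n$,
\begin{equation}\label{B}
|B_Q(x,y)|\le C\eta R^{-1}e^{-4\mu(|x-y|+\operatorname{dist}(x,Q))/R}.
\end{equation}
To see this, cut $Q$ into blocks of at most $R$ sites and sum by parts in each. On a block, the supremum and the variation of $w(x-\cdot)w(\cdot-y)$ are at most $CR^{-2}e^{-\mu_0(d_x+d_y)/R}$, where $d_x,d_y$ are the distances of $x,y$ to the block.

Consider the equation
\begin{equation}\label{forced}
u=S(h+W\xi^nu),\qquad |h(x)|\le h_0e^{\nu(x-n)/R},\qquad \nu\in\{\mu,2\mu\}.
\end{equation}
Any solution satisfies $u=h+Wa^nu$. Therefore
\begin{equation}\label{iter}
W\xi^nu=W\xi^nh+B_{[1,n]}a^nu .
\end{equation}
In the supremum norm with weight $e^{-\nu(x-n)/R}$, the operators $S$ and $W$ are bounded and $B_{[1,n]}$ has norm $O(\eta)$. So a solution of finite norm is unique and obeys
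\begin{equation}\label{fb}
|u(x)|\le Ch_0e^{\nu(x-n)/R}.
\end{equation}
It exists because $SW\xi^n$ has finite rank.

In particular we can define $\varphi_n^\bc$ by $\varphi_n^\bc=\varphi^\bc+SW\xi^n\varphi_n^\bc$. This sequence is bounded, satisfies $\varphi_n^\bc=Wa^n\varphi_n^\bc$, and depends only on $\varepsilon_1,\dots,\varepsilon_n$. Write its amplitude as $A_n\bc$, where $A_n$ is a complex $p\times p$ matrix.

\begin{lemma}
On $\cG_n$ the following hold.

{\rm(i)} $\varphi_n^\bc(x)=\im(\be_x^TA_x\bc)+O(\eta_x|A_x\bc|)$ for $1\le x\le n$. For the exponential profile $\eta_x$ can be replaced by $\eta$.

{\rm(ii)} $A_n^*A_n$ is real and positive definite.

{\rm(iii)} $A_{x'}=(1+O(\delta))A_x$ for $1\le x,x'\le n$ with $|x-x'|\le R/\delta$.

\noindent On $\cG_{n-1}$, $n\ge2$, we have the exact recursion
\begin{equation}\label{rec}
A_n=\Big(1+\frac{t_n}RZ_n\Big)A_{n-1},\qquad t_n=\frac{\xi_n}{1-\xi_n\chi_n}.
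\end{equation}
Here $\chi_n\in\mathbb R$ and $Z_n$ depend only on $\varepsilon_1,\dots,\varepsilon_{n-1}$, and
\[
R\chi_n=K_0+O(\eta_n),\qquad Z_n=\bar\be_n\,\omega+O(\eta_n),\qquad
\omega=\frac{\be_n^T-\bar\be_n^Tr}{2i},
\]
where the matrix $r=\bar A_{n-1}A_{n-1}^{-1}$ is unitary.
\end{lemma}

\begin{proof}
Fix $\bc$ and omit it from the notation. Put $g_n=W\xi^n\varphi_n=B_{[1,n]}a^n\varphi_n$ and
\[
V_n(x)=A_0\bc+R^{-1}\sum_{y<x}\beta(y)g_n(y),\qquad M(x)=\sup_ye^{-\mu|x-y|/R}|\varphi_n(y)| .
\]
Note that $M(y)\le e^{\mu|x-y|/R}M(x)$ and $V_n(\infty)=A_n\bc$. By \eqref{B} and Lemma 1,
\begin{align}
\varphi_n(x)&=\im\big(\be_x^TV_n(x)\big)+O\big(|\bc|e^{-4\mu x/R}+\eta M(x)\big),\label{v1}\\
|V_n(x+1)-V_n(x)|&\le C\eta R^{-1}M(x)e^{-4\mu(x-n)_+/R}.\label{v2}
\end{align}
Summing \eqref{v2} gives $|V_n(y)-V_n(x)|\le C\eta M(x)e^{\mu|x-y|/R}$. Insert this in \eqref{v1} at the point $y$, take the weighted supremum, and absorb the term $C\eta M(x)$. The result is
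\[
M(x)\le C|V_n(x)|+C|\bc|e^{-\mu x/R}.
\]
Then \eqref{v2} gives
\[
|V_n(x+1)|\ge(1-C\eta/R)|V_n(x)|-C\eta R^{-1}|\bc|e^{-\mu x/R}.
\]
Since $|V_n(1)|\asymp|\bc|$, iteration yields $|V_n(x)|\ge c|\bc|e^{-C\eta x/R}$. Consequently $M(x)\le C|V_n(x)|$, and the error in \eqref{v1} is $O(\eta_x|V_n(x)|)$. For the exponential profile it is $O(\eta|V_n(x)|)$. Moreover $V_n$ changes by a relative amount $O(\eta/R)$ per site, and
\begin{equation}\label{v3}
V_n(x)=A_n\bc+O(\eta|A_n\bc|)\quad(x\ge n),\qquad A_n\bc\ne0\ \text{ for }\bc\ne0 .
\end{equation}

Now let $l<n$. The difference $u=\varphi_n-\varphi_l$ solves \eqref{forced} with $l$ in place of $n$ and $h=B_{(l,n]}a^n\varphi_n$. By \eqref{B}, $|h(x)|\le C\eta|V_n(l)|e^{\mu(x-l)/R}$. By \eqref{fb}, the same bound holds for $g_n-g_l=h+W\xi^lu$. Summing over $x<l$ gives $|V_n(l)-V_l(l)|\le C\eta|V_n(l)|$, so that
\[
V_n(l)=A_l\bc+O(\eta|A_l\bc|).
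\]
This proves (i). It also proves $|A_{x'}\bc-A_x\bc|\le C\delta|A_x\bc|$ for real $\bc$ and $|x-x'|\le R/\delta$.

For (ii), take two solutions $\varphi,\varphi'$ with amplitudes $A=A_n\bc$ and $A'=A_n\bc'$, and put $\psi=a^n\varphi$, $\psi'=a^n\varphi'$. Sum the identity $\psi_x\varphi'_x-\psi'_x\varphi_x=0$ over $x\le L$, and use $\varphi=W\psi$, $\varphi'=W\psi'$. This gives
\[
\sum_{x\le L<y}w(y-x)(\psi_x\psi'_y-\psi'_x\psi_y)=0 .
\]
The Ces\`aro limit of the left side as $L\to\infty$ is
\[
-\Gamma^2\sum_jb_j\im(\bar A_jA'_j)\sum_{d\ge1}d\,w(d)\sin k_jd=R\,\im(A^*A').
\]
Hence $A_n^*A_n$ is real, and by \eqref{v3} it is positive definite. Thus $A_n$ is a unitary matrix times a real positive one, and $\bar A_nA_n^{-1}$ is unitary. Also $|A_n\bc|^2=|A_n\re\bc|^2+|A_n\im\bc|^2$ for complex $\bc$. Our linear estimates therefore extend to complex $\bc$, which gives (iii).

To add the site $n$, let $u$ solve $u=S(W\delta_n+W\xi^{n-1}u)$, where $\delta_n$ is the unit vector at $n$, and put $\chi_n=u(n)$. By \eqref{fb}, $|u(x)|\le CR^{-1}e^{\mu(x-n)/R}$. By \eqref{iter} and \eqref{B},
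\[
W\xi^{n-1}u=B_{[1,n-1]}(\delta_n+a^{n-1}u)=O\big(\eta R^{-1}e^{-\mu|x-n|/R}\big).
\]
So Lemma 1(c,d) gives $R\chi_n=K_0+O(\eta_n)$, and $u$ has amplitude $R^{-1}(\bar\be_n+O(\eta_n))$. Substitution in the defining equation shows that
\[
\varphi_n=\varphi_{n-1}+t_n\varphi_{n-1}(n)\,u .
\]
By \eqref{v1} and \eqref{v3}, $\varphi_{n-1}(n)=\omega A_{n-1}\bc+O(\eta_n|A_{n-1}\bc|)$. Taking amplitudes gives \eqref{rec}.
\end{proof}

\subsection{Growth of the amplitude}

\begin{lemma}
With probability at least $1-N^{-10}$, for all $1\le x\le n\le N$ for which $\cG_n$ holds, and with $L=n-x$,
\[
\ln\|A_xA_n^{-1}\|\le-\gamma L+C+C\cE(L),\qquad
\ln\|A_nA_x^{-1}\|\le CL/R^2+C+C\cE(L).
\]
If $p=1$, then moreover $\ln|A_n/A_x|=\gamma L+O(\cE(L))$.
\end{lemma}

\begin{proof}
The matrix $Q_x=(A_x^*A_x)^{1/2}$ is real, $Q_xA_x^{-1}$ is unitary, and $\|A_xA_n^{-1}\|=\|Q_xA_n^{-1}\|$. It therefore suffices to follow each row $y_n=\bc^TA_n^{-1}$ of $Q_xA_n^{-1}$. Here $\bc$ is real and known at time $x$, and $|y_x|=1$.

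Consider step $n$. Write $y=y_{n-1}/|y_{n-1}|$, $\be=\be_n$, and
\[
\alpha=y\bar\be,\qquad \Theta=|\be|^2-\bar\be^Tr\bar\be .
\]
Since $\bc$ and $A_{n-1}^*A_{n-1}$ are real, $ry^*=y^T$. Together with the unitarity of $r$, this gives
\[
\omega y^*=-\im\alpha,\qquad \omega\bar\be=\Theta/2i,\qquad |\omega|^2=\tfrac12\re\Theta .
\]
Expanding the inverse of \eqref{rec}, we find
\[
\frac{|y_n|^2}{|y_{n-1}|^2}=1+\frac{t_n}RP_1+\frac{t_n^2}{R^2}P_2+O(R^{-3}),
\]
where $P_1,P_2$ do not depend on $\varepsilon_n$ and
\begin{align*}
P_1&=-2\re(yZ_ny^*)=\im\alpha^2+O(\eta_n),\\
P_2&=|yZ_n|^2+2\re(yZ_n^2y^*)=\tfrac12\re(\Theta\alpha^2)+O(\eta_n).
\end{align*}
Given the past, $t_n$ has mean $\sigma^2\chi_n+O(R^{-2})$ and second moment $\sigma^2+O(1/R)$. Use also $2(\im\alpha^2)^2=|\alpha|^4-\re\alpha^4$. The conditional mean of $\ln(|y_n|/|y_{n-1}|)$ is then
\begin{equation}\label{drift}
\frac{\sigma^2}{8R^2}\Big(-|\alpha|^4+4K_0\im\alpha^2+2\re(\Theta\alpha^2)+\re\alpha^4+O(\eta_n)\Big).
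\end{equation}
With $b=\min_jb_j$ we have
\[
|\alpha|^4\ge2b|\alpha|^2-b^2\ge b^2+2b\sum_{i\ne j}\sqrt{b_ib_j}\,y_i\bar y_je^{-i(k_i-k_j)n},
\]
where $y_i$ now denotes a component of $y$. If $p=1$, then $|\alpha|^4=b^2$.

Apart from the constant $-b^2$ and the error, every term of the resulting bound on \eqref{drift} oscillates in $n$. The frequencies are, up to sign, $k_i-k_j$ with $i\ne j$, $k_i+k_j$, and $k_i+k_j+k_k+k_l$. All are of exact order $1/R$, the last by regularity of $E$. The coefficients are bounded polynomials in $y$, $r$ and their conjugates. By Lemma 2(iii) they vary by $O(\delta)$ over $R/\delta$ steps. Summing over blocks of this length, the oscillating terms contribute $O(R+\delta L)$ in $L$ steps. Also $\sum\eta_n=O(R+\eta L)$.

Since $\sigma^2b^2/8R^2=\gamma(1+O(1/R))$, the conditional means add up to at most
\[
-\gamma L+O(1/R+\delta L/R^2),
\]
with equality if $p=1$. Set the increments to zero once $\cG_{n-1}$ has failed. They are $O(1/R)$, so by Azuma's inequality their sum differs from the sum of conditional means by at most $C\sqrt{L\ln N}/R$, outside an event of probability $N^{-13}$. A union bound over $x$, $n$ and the rows proves the first and third assertions.

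For the second, follow the columns of $A_nQ_x^{-1}$. By \eqref{rec}, the increments of the logarithm of their norm are $O(1/R)$ with conditional mean $O(R^{-2})$. Azuma's inequality applies again.
\end{proof}

\subsection{Eigenvectors above the band}

To pass from a fixed energy to eigenvalues we use spectral averaging \cite{SW}: for a Borel set $\cB$ not depending on $\varepsilon_m$, one has $\int 1_\cB(H)_{mm}\,d\varepsilon_m=|\cB|$. An eigenvector with maximum at $m$ has $\Psi_m^2\ge1/N$. Hence, for random sets $\cB_m$ determined by the $\varepsilon_x$ with $x\ne m$,
\begin{equation}\label{sa}
\mathbb P\{\text{some eigenvector has }E\in\cB_m,\ m\text{ its maximum}\}\le N\|\rho\|_\infty\sum_m\mathbb E|\cB_m| .
\end{equation}

\begin{proof}[Proof of Theorem 1]
Let $\cB_m$ consist of the $E\in I$ for which one of the following fails: $\cG_N$ with site $m$ omitted; the conclusion of Lemma 3 on $[1,m-1]$; the same conclusion on $[m+1,N]$ for the chain read from right to left. Then $\mathbb E|\cB_m|\le CN^{-10}$. By \eqref{sa} we may assume $E\notin\cB_m$. In particular Lemma 2 applies to the whole chain, from either end.

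Extend $\Psi$ by zero. Then $\Psi=a^N\varphi-\Gamma1_{x>N}\varphi$, so
\[
(1-\Gamma W)\varphi=W\xi^N\varphi+h,\qquad h=-\Gamma W1_{x>N}\varphi .
\]
By Lemma 1(a), there is a $\bc$ for which $\varphi-\varphi_N^\bc$ solves \eqref{forced} with $n=N$. Put
\[
M_+=\max_{y\le N}e^{-\mu(N-y)/R}|\varphi_y|,\qquad M_-=\max_{y\le N}e^{-\mu(y-1)/R}|\varphi_y| .
\]
Since $|\Psi|\le C|\varphi|$, we have $|\varphi_x|\le CM_+$ for $x>N$. Thus $|h(x)|\le CM_+e^{2\mu(x-N)/R}$. Apply \eqref{fb}, and argue likewise from the right end, where the corresponding solution is called $\tilde\varphi$. For $1\le x\le N$ we get
\begin{equation}\label{two}
|\varphi_x-\varphi_N^\bc(x)|\le CM_+e^{-2\mu(N-x)/R},\qquad
|\varphi_x-\tilde\varphi(x)|\le CM_-e^{-2\mu(x-1)/R}.
\end{equation}

Let $X(x)=|A_x\bc|$, and let $Y(x)$ be the corresponding quantity for $\tilde\varphi$. By Lemma 2(iii), both change by a factor at most $Ce^{C\eta d/R}$ over a distance $d$. Lemma 2(i) and \eqref{two} give
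\[
M_+\le CY(N)+CM_-e^{-\mu N/R},\qquad M_-\le CX(1)+CM_+e^{-\mu N/R}.
\]
As $N/R$ is large, it follows that $M_+\le C(X+Y)(N)$ and $M_-\le C(X+Y)(1)$. Therefore
\begin{equation}\label{wave}
\varphi_x=\im(\be_x^TA_x\bc)+O\big((\eta_x+e^{-\mu(N-x)/R})(X+Y)(x)\big),
\end{equation}
and the mirror image of this formula also holds.

On a window of $D_1R$ sites, with $D_1$ a large constant, the mean square of $\im(\be_x^TA)$ is $\asymp|A|^2$. Choose $D$ so that every site has such a window within distance $DR$ on which the error factors in \eqref{wave} and its mirror image are small. Comparing the two formulas on these windows, and using $a_x\asymp1$, we obtain for all $x$
\[
X(x)\asymp Y(x)\asymp[\Psi]_x,\qquad |\Psi_x|\le C[\Psi]_x .
\]
In particular $[\Psi]_m\asymp|\Psi_m|$. For $x<m$,
\[
\|A_{m-1}A_x^{-1}\|^{-1}\le\frac{X(x)}{X(m-1)}\le\|A_xA_{m-1}^{-1}\| .
\]
Lemma 3 now gives \eqref{main}. For $x>m$ use $Y$ instead.

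Finally, $\sum_x[\Psi]_x^2\asymp1$ and $[\Psi]_x\le C|\Psi_m|$. By \eqref{main}, $[\Psi]_x\ge c|\Psi_m|$ for $L\le R^2/\ln N$, and $[\Psi]_x\le Ce^{-\gamma L/2}|\Psi_m|$ for $L\ge CR^2\ln N$. This proves \eqref{count}.
\end{proof}

\begin{proof}[Proof of Theorem 3(a)]
Here $F=v/(1+\kappa^2)$, so $\kappa^2=v\Gamma-1$ and $\Gamma^2|F'|=2|\kappa|/v$. This turns \eqref{gam} into \eqref{gK}.

In the stated limit $\delta$, $\gamma N$ and $\cE(N)$ tend to zero. By Lemmas 2(iii) and 3, $X$ is constant on $[1,m]$ and $Y$ is constant on $[m,N]$, up to factors $1+o(1)$. Compare the maxima of \eqref{wave} and its mirror image over one period. This gives $X/Y=1+o(1)$ at distances greater than $\min(R/2\delta,N/4)$ from the ends. Lemma 2(iii) extends it to the whole chain.

For this profile $\eta_x$ in \eqref{wave} can be replaced by $\eta$. Use \eqref{wave} on the left half of the chain and its mirror image on the right half. On every period, $\varphi$ is then a sinusoid of one common height $\varphi_*$, up to an error $o(\varphi_*)$.

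With probability tending to one, every block of $\lfloor\sqrt R\rfloor$ sites has two properties. It contains a site with $\varepsilon_x>\Delta-R^{-1/4}$. The block average of $a_x^2$ is $1/(E(E-\Delta))+o(1)$, uniformly in $E$; this follows from Hoeffding's inequality on a grid of $R$ energies, since $N\le R^2$. Therefore
\[
1=\sum_x\Psi_x^2=\frac{(1+o(1))N\varphi_*^2}{2E(E-\Delta)},\qquad
\Psi_m^2=\frac{(1+o(1))\varphi_*^2}{(E-\Delta)^2}.
\]
Dividing gives the claim.
\end{proof}

\subsection{Eigenvectors inside the band}

\begin{proof}[Proof of Theorem 2]
Let $\ell=\lfloor c_1R/\ln R\rfloor$, $\Lambda=C_1\ln N$ and $t=\Lambda/\ell$. It suffices to show that for every block $Q$ of $\ell$ consecutive sites
\begin{equation}\label{block}
\sum_{x\in Q}\Psi_x^2\le C\Lambda\Psi_m^2 .
\end{equation}
This is trivial if $t>|J|/3$. Otherwise cut the energy axis into cells of length $t$. For large $C_1$, binomial tail bounds show that the following holds with probability at least $1-N^{-6}$. For every block, each cell within distance $1$ of $J$ contains at most $C\Lambda$ of its site energies, and each cell inside $J$ contains at least one.

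Let $\Phi=\max_{1\le x\le N}|\varphi_x|$. Use $|\Psi_x|\le|\Psi_m|$ when $|E-\varepsilon_x|\le t$, and $|\Psi_x|\le\Phi/|E-\varepsilon_x|$ otherwise. Summing over cells gives
\begin{equation}\label{sums}
\sum_Q|\Psi_x|\le C\Lambda|\Psi_m|+C\Phi\ell\ln R,\qquad
\sum_Q\Psi_x^2\le C\Lambda\big(\Psi_m^2+\Phi^2/t^2\big).
\end{equation}
Since $\sum_r|w(r+1)-w(r)|\le C/R$, the oscillation of $\varphi$ on a block is at most $C/R$ times the first bound in \eqref{sums}. For small $c_1$ this is at most $Ct|\Psi_m|+\Phi/2$.

A block containing the maximum of $|\varphi|$ also contains a site with $|E-\varepsilon_x|\le2t$, and there $|\varphi_x|\le2t|\Psi_m|$. Hence $\Phi\le Ct|\Psi_m|$. The second bound in \eqref{sums} now gives \eqref{block}.
\end{proof}

\begin{proof}[Proof of Theorem 3(b)]
We measure the solution against the decaying wave of the averaged chain. For Cauchy disorder the analogous averaging is exact \cite{Ll}. For the exponential profile,
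\[
\varphi_{x+1}+\varphi_{x-1}=\big(2\cosh(1/R)-ga_x\big)\varphi_x,\qquad
g=\frac vR\sinh\frac1R,\qquad \varphi_0=e^{-1/R}\varphi_1 .
\]
Write $\Gamma=\Gamma(E+i0)$, so that $\im\Gamma=-\pi/\Delta$. Define $\tau$, $|\tau|<1$, by $\tau+1/\tau=2\cosh(1/R)-g\Gamma$. Then $-\ln|\tau|=\gamma_0+O(R^{-2})$ and $-\im\tau\asymp1/R$.

Fix $E$ and $\varphi_1\ne0$. The quantity $u_x=\varphi_{x+1}-\tau\varphi_x$ is within a factor $CR$ of $|\varphi_x|+|\varphi_{x+1}|$ in modulus. It obeys
\[
u_x=\tau^{-1}u_{x-1}\big(1-\zeta(a_x-\Gamma)\big),\qquad \zeta=g\tau\varphi_x/u_{x-1},
\]
where $\zeta$ depends only on earlier sites and $|\zeta|\le g/|\im\tau^{-1}|\le C/R$. Put $\zeta'=\zeta/(1+\zeta\Gamma)$. If $\zeta\ne0$, then $\im(1/\zeta')=-\im\tau/g>0$, so $E-\zeta'$ lies in the upper half-plane. We have
\[
Y_x:=\ln|1-\zeta(a_x-\Gamma)|=\ln|1+\zeta\Gamma|+\ln\Big|\frac{E-\zeta'-\varepsilon_x}{E-\varepsilon_x}\Big| .
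\]
The function $\int\rho(\varepsilon)\ln(z-\varepsilon)d\varepsilon$ continues analytically across $J$ from above, with derivative $\Gamma(z)$. So the conditional mean of $Y_x$ is
\[
\re(\zeta\Gamma)-\re(\zeta'\Gamma)+O(R^{-2})=O(R^{-2}).
\]
The substitution $E-\varepsilon_x=|\zeta'|t$ shows that the conditional mean of $Y_x^2e^{|Y_x|/2}$ is $O(1/R)$: the singularities in $t$ are integrable and the tail is $O(t^{-2})$. Thus for $|\theta|\le1/2$ the conditional mean of $e^{\theta Y_x}$ is at most $\exp(C|\theta|R^{-2}+C\theta^2/R)$. Apply Markov's inequality with $|\theta|=\min(1/2,\sqrt{R\ln N/L})$. Outside probability $N^{-12}$, a sum of $L$ consecutive $Y_x$ is bounded by the error term of \eqref{band}.

Let $\cB_m$ consist of the $E\in J$ for which one of the following occurs.
\begin{itemize}
\item This bound fails for some interval in $[1,m-1]$, or for some interval in $[m+1,N]$ with the chain read from the right.
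\item $|E-\varepsilon_x|<N^{-10}$ for some $x\ne m$.
\item $E$ is an eigenvalue of the matrix $H'$ obtained by deleting site $m$, or $|\Sigma(E)|<N^{-12}$. Here $\Sigma(E)=w(0)+w_m^T(E-H')^{-1}w_m$ and $w_m=(w(x-m))_{x\ne m}$.
\end{itemize}
Between its fewer than $N$ poles, $\Sigma'\le-c|w_m|^2\le-c/R$ on $J$. So the last set has measure $O(N^{-10})$, and $\mathbb E|\cB_m|\le CN^{-9}$. By \eqref{sa} we may assume $E\notin\cB_m$.

The eigenvalue equation gives $E-\varepsilon_m=\Sigma(E)$. Hence $|\varphi_x|$ and $|\Psi_x|$ agree within a factor $N^{12}$ at every site, and $|\varphi_x|\le C|\Psi_m|$. In particular $\varphi_m\ne0$, so $\varphi_1\ne0$. Multiplying the recursion for $u$ from $x$ to $m-1$ proves \eqref{band} for $x<m$. The case $x\ge m$ is its mirror image.

By \eqref{band}, $|\Psi_x|\le|\Psi_m|/N$ for $L\ge CR\ln N$. The remaining sites are covered by $C\ln N\ln R$ blocks of length $\ell$. Applying \eqref{block} to them gives $n(\Psi)\le C\ln^2N\ln R$.
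\end{proof}

\subsection{Comparison with the numerical observations}

Theorem 2 applies on every compact interval when $\rho$ is a Cauchy or Gaussian density. This accounts for the absence of extended states in Lloyd's model reported in \cite{K1}. It also shows that a fast decay of $\rho$, suggested there as possibly sufficient, does not produce extended states at fixed energy when $\ln N\ln R\ll R$.

For the parameters of \cite{K1} ($R=20$, $v=20$, $\Delta=4$), our asymptotic formulas give $1/\gamma_0\approx7$ at $E=2$, $1/\gamma\approx1.5\cdot10^3$ at $E=5$, and $1/\gamma\approx3.5\cdot10^4$ at $E=10$. This is consistent with the edge seen there in a chain of $1000$ sites, although we have not checked that $R=20$ is large enough for the theorems.

Theorem 1 does not cover $N>e^{cR}$, nor shrinking neighbourhoods of $\Delta$, $E_m$ and the non-regular energies. It locates the threshold $N\approx R^2$ up to a logarithmic factor. For several channels it determines the order of the localisation length and an explicit upper bound, but not the constant.

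\end{document}
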